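\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RN}{\mathbb{R}^{N}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title[Propagation in shear thickening fluids]{Finite and infinite speed of
propagation for incompressible shear thickening fluids}
\author{Claude}
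\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow in $\RN$ of an incompressible power law fluid with exponent
$p>2$, starting from a compactly supported velocity. Shear flows of such fluids
are known to propagate with finite speed. For general flows we prove that this
property holds if and only if all the harmonic moments of the momentum flux
vanish, and in that case we estimate the growth of the support. Otherwise the
velocity has an algebraic tail, which we identify, and the vorticity too fails
to remain compactly supported. For an open and dense set of smooth data the
support becomes unbounded instantly, with a tail of size $t\abs{x}^{-N-1}$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{The problem and the standing assumptions}
This paper deals with the initial value problem
\begin{alignat}{2}
\label{eq:pde}
u_t+\kappa\Div(u\otimes u)-\Div(\abs{Du}^{p-2}Du)+\nabla\pi&=0\,,
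&\qquad&\text{in }Q_T\,,\\
\Div u&=0\,,&&\text{in }Q_T\,,\\
\label{eq:init}
u(x,0)&=u_0(x)\,,&&x\in\RN\,.
\end{alignat}
Here $Q_T=\RN\times(0,T)$ with $T<\infty$, $Du$ is the symmetric part of
$\nabla u$, and $\kappa\ge0$. For $\kappa=1$ this is Ladyzhenskaya's model of a
shear thickening, or dilatant, fluid \cite{Lad}; for $\kappa=0$ it is the
$p$-Stokes system. Throughout,
\begin{equation}\label{eq:param}
N\ge2\,,\qquad p>\max\Big\{2,\frac{3N}{N+2}\Big\}\,,
\end{equation}
which for $N\le4$ just means $p>2$. The datum is solenoidal, and
\begin{equation}\label{eq:data}
0<M:=\norm{u_0}_{2}<\infty\,,\qquad \supp u_0\subset\overline{B_{R_0}}\,.
\end{equation}
The balls $B_R$ are centered at the origin, and $\norm{\cdot}_q$ is the norm of
$L^q(\RN)$.

The viscosity $\abs{Du}^{p-2}$ vanishes where the fluid is at rest. One may
therefore expect disturbances to travel with finite speed, as they do for the
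scalar $p$-Laplace evolution. This is known to be the case in reductions of
\eqref{eq:pde} where the pressure is not an unknown: see \cite{MP} for plane
shear flows and \cite{Sam} for boundary layers. Moreover, energy methods give
finite speed of propagation for wide classes of degenerate equations without any
use of comparison principles \cite{DV,Ber,ADS,AT}. For incompressible fluids
these methods have produced extinction in finite time \cite{ADS,ADO2}, and
localization of planar steady flows under a suitable absorbing force
\cite{ADO1}. They rest however on local estimates, and the pressure is nonlocal.
As far as we know, it has remained undecided whether, and when, the full system
\eqref{eq:pde}--\eqref{eq:init} has finite speed of propagation.

The closest results concern the Navier--Stokes equations, $p=2$. Dobrokhotov and
Shafarevich \cite{DS} observed that fast spatial decay forces integral
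identities on $u\otimes u$. The resulting instantaneous spreading was studied in
\cite{BM}, and the far field of mild solutions was computed in \cite{BV}. That
computation is based on the kernel of the Stokes semigroup, which has no
counterpart for the degenerate system \eqref{eq:pde}.

Our aim is to settle the question for the Cauchy problem by a necessary and
sufficient condition. The obstruction to localization is of the type found in
\cite{DS}. We show that for $p>2$ it is the only obstruction, we find the exact
tail of weak solutions when it is present, and we prove that the vorticity is
localized only if the velocity is. In particular, a solution which decays faster
than every power of $\abs x$ is compactly supported.

Let us specify the class of solutions. Let $\Gamma$ be the fundamental solution
of $-\Delta$, and for a matrix field $G$ set
\[
\PP G(x)=(-\Delta)^{-1}\Div\Div G(x)
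=\mathrm{p.v.}\!\int\nabla^2\Gamma(x-y):G(y)\di y-\frac{\tr G(x)}{N}\,.
\]
Integrals with no indicated domain are over $\RN$. The stress, the momentum
flux, the pressure and the energy flux are
\begin{gather*}
S=\abs{Du}^{p-2}Du\,,\qquad F=\kappa u\otimes u-S\,,\qquad \pi=\PP F\,,\\
J=\Big(\frac\kappa2\abs u^2+\pi\Big)u-Su\,.
\end{gather*}
A \emph{solution} is a solenoidal field $u$, weakly continuous from $[0,T]$ to
$L^2(\RN)$, with $\nabla u\in L^p(Q_T)$, such that for all $0\le t\le T$
\begin{align}
\label{eq:weak}
\int u(t)\cdot\psi\di x&=\int u_0\cdot\psi\di x
+\int_0^t\!\!\int(F:\nabla\psi+\pi\Div\psi)\di x\di\tau\,,\\
\label{eq:lei}
\int\abs{u(t)}^2\varphi\di x&+2\int_0^t\!\!\int\abs{Du}^p\varphi\di x\di\tau
\le\int\abs{u_0}^2\varphi\di x+2\int_0^t\!\!\int J\cdot\nabla\varphi\di x\di\tau\,,
\end{align}
for all vector fields $\psi$ and functions $\varphi\ge0$ of class
$C_0^\infty(\RN)$. By \eqref{eq:param} and Lemma~\ref{l:emb} below,
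$u\in L^p(Q_T)\cap L^3(Q_T)$. Hence $F,\pi\in L^{p'}(Q_T)+L^{3/2}(Q_T)$ and
$J\in L^1(Q_T)$. By approximation, \eqref{eq:weak} extends to
$\psi\in L^2\cap W^{1,p}\cap W^{1,3}$, and \eqref{eq:lei} extends to bounded
Lipschitz $\varphi\ge0$, including $\varphi=1$.

\begin{remark}\label{r:exist}
Weak solutions in the usual sense, that is with solenoidal test fields, exist
for all our data and exponents; see \cite{Lad,Lions} and, for arbitrary open
sets, \cite{Wolf}. If $\kappa=0$ or $p\ge(3N+2)/(N+2)$, every such weak solution
is a solution as defined above. Indeed in these cases $F\in L^{p'}(Q_T)$. The
field $u(t)-u_0+\int_0^t(\Div F+\nabla\PP F)\di\tau$ is a solenoidal gradient in
$L^2+W^{-1,p'}$, so it is zero. Thus \eqref{eq:weak} holds,
$u_t\in L^{p'}(0,T;W^{-1,p'})$, and testing with $u\varphi$ gives \eqref{eq:lei}
with equality. This covers all $p>2$ if $N=2$, and $p\ge11/5$ if $N=3$; the
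Smagorinsky model $N=p=3$ is included. For the remaining exponents
\eqref{eq:lei} is an assumption on the solution. Uniqueness is not needed in our
theorems.
\end{remark}

The following quantities enter all the estimates:
\begin{gather}
\label{eq:beta}
\beta=p+\frac{N(p-2)}2\,,\qquad \varepsilon=\frac{p-2}{2\beta}\in(0,1)\,,
\qquad a_k=N+2k-2\,,\\
\label{eq:ell}
\ell(t)=(tM^{p-2})^{\frac1\beta}+\kappa\,t^{1-\frac N{2\beta}}M^{\frac p\beta}\,,
\qquad L(t)=\max\{R_0,\ell(t)\}\,.
\end{gather}
By \eqref{eq:param} we have $N<2\beta$, so that $\ell(t)\to0$ as $t\to0$. The
letter $\gamma$ stands for positive constants which depend only on $N$, $p$,
unless we say otherwise.

\subsection{Harmonic moments}
Let $\HH_n$ be the space of harmonic polynomials homogeneous of degree $n$. The
harmonic moments of degree $n\ge2$ of a solution are
\begin{equation}\label{eq:mom}
m_h(t)=\int F(x,t):\nabla^2h(x)\di x\,,\qquad h\in\HH_n\,.
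\end{equation}
We say that $u$ has \emph{order at least $k$} in $Q_T$ if, for each $n$ with
$2\le n<k$, we have $\abs x^{n-2}F\in L^1(Q_T)$ and $m_h=0$ a.e.\ in $(0,T)$ for
all $h\in\HH_n$. Every solution has order at least $2$. The \emph{order} of $u$
is the supremum of such $k$, and may be infinite.

For $n\ge2$ the term of degree $n$ in the Taylor expansion of
$y\mapsto\Gamma(x-y)$ is $Z_n(x,y)=(-y\cdot\nabla)^n\Gamma(x)/n!$. We define the
multipoles
\begin{equation}\label{eq:multi}
\PP_nG(x)=\int\nabla_y^2Z_n(x,y):G(y)\di y\,,\qquad x\ne0\,.
\end{equation}
They are harmonic and homogeneous of degree $2-N-n$. The polynomials
$Z_n(x,\cdot)$ are nonzero multiples of the zonal harmonics, and these span
$\HH_n$. Therefore $\PP_nG\equiv0$ if and only if $\int G:\nabla^2h\di x=0$ for
all $h\in\HH_n$.

\subsection{Solutions of finite order}
The first moment which does not vanish determines the far field.

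\begin{theorem}\label{t:tail}
Let $u$ be a solution of order at least $k$ in $Q_T$, $2\le k<\infty$. Then
$\abs x^{k-2}F\in L^1(Q_T)$, and the potential flow
\begin{equation}\label{eq:V}
V(x,t)=-\nabla\int_0^t\PP_kF(x,\tau)\di\tau\,,
\end{equation}
which is homogeneous of degree $1-N-k$ in $x$, satisfies
\begin{equation}\label{eq:tail}
\int_{\abs x>R}\abs{u(t)-V(t)}^2\di x
\le\gamma M^2\Big(\frac{L(T)}R\Big)^{a_k+\varepsilon}\,,
\qquad R\ge2L(T)\,,\ 0\le t\le T\,,
\end{equation}
with $\gamma=\gamma(N,p,k)$. The limit
\begin{equation}\label{eq:c}
c(t)=\lim_{R\to\infty}R^{a_k}\int_{\abs x>R}\abs{u(t)}^2\di x
\le\gamma M^2L(T)^{a_k}
\end{equation}
exists and is continuous in $t$. It is zero if and only if
$\int_0^tm_h\di\tau=0$ for all $h\in\HH_k$. Thus, if the order equals $k$, then
$c>0$ on a nonempty open set of times.
\end{theorem}

The choice $k=2$, $T=t$ gives a bound valid for all solutions. Its exponent is
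optimal, by Theorem~\ref{t:inst} below.

\begin{corollary}\label{c:univ}
Every solution satisfies
\[
\int_{\abs x>R}\abs{u(t)}^2\di x\le\gamma M^2\Big(\frac{L(t)}R\Big)^{N+2}\,,
\qquad R>0\,,\ 0<t\le T\,.
\]
\end{corollary}

\subsection{Finite speed of propagation and its failure}
Our main result is the following characterization. We write
$\curl u=\nabla u-(\nabla u)^{\mathsf T}$.

\begin{theorem}\label{t:fsp}
For a solution $u$ in $Q_T$ the following are equivalent.
\begin{enumerate}
\item[(a)] For a.e.\ $t$, the support of $u(t)$ is bounded.
\item[(b)] For a.e.\ $t$, the support of $\curl u(t)$ is bounded.
\item[(c)] For a.e.\ $t$, $\abs x^au(t)\in L^2(\RN)$ for all $a>0$.
\item[(d)] The order of $u$ is infinite.
\end{enumerate}
If they hold, then for all $0\le t\le T$ we have
$\supp u(t)\subset\overline{B_{R(t)}}$, where
\begin{equation}\label{eq:radius}
R(t)=R_0+\gamma R_0^{1-\eta}\ell(t)^\eta+\gamma\ell(t)\,,
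\qquad\eta=\eta(N,p)\in(0,1)\,.
\end{equation}
\end{theorem}

For smooth data, failure of these conditions can be detected from $u_0$ alone.
Denote by $A(u_0)$ the traceless part of the matrix
\[
\int\big(\kappa\,u_0\otimes u_0-\abs{Du_0}^{p-2}Du_0\big)\di x\,.
\]

\begin{theorem}\label{t:inst}
Let $u$ be any solution with datum $u_0\in C_0^\infty(B_{R_0})$, and assume
$A(u_0)\ne0$. Then the order of $u$ is $2$, and in Theorem~\ref{t:tail}
\begin{equation}\label{eq:inst}
V(x,t)=-t\,\nabla\big(\nabla^2\Gamma(x):A_t\big)\,,\qquad
A_t\to A(u_0)\quad\text{as }t\to0\,.
\end{equation}
Hence $\supp u(t)$ is unbounded for all small $t>0$. Moreover
\begin{equation}\label{eq:local}
\liminf_{t\to0}\,t^{-1}\norm{u(t)}_{L^2(B)}>0
\end{equation}
for every ball $B$ in the unbounded component of $\RN\setminus\supp u_0$. Among
the solenoidal fields in $C_0^\infty(B_{R_0})$, those with $A(u_0)\ne0$ form a
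set which is open in the $C^1$ topology and dense in the $C^\infty$ topology.
\end{theorem}

\begin{remark}
The exact form of the stress is used only for condition (b) and for
Theorem~\ref{t:inst}. The other statements hold, with the same proofs, for any
symmetric $S$ such that $S:Du\ge\nu\abs{Du}^p$ and
$\abs S\le\nu^{-1}\abs{Du}^{p-1}$. The dissipation in \eqref{eq:lei} is then
$S:Du$, and the constants depend also on $\nu>0$.
\end{remark}

\subsection{Examples}
Let $N=3$ and $\kappa=1$. Up to the error in \eqref{eq:tail}, the far field in
Theorem~\ref{t:inst} is the quadrupole
\[
V(x,t)=-\frac{3t}{\abs{\partial B_1}}\nabla\frac{x\cdot A_tx}{\abs x^5}\,.
\]
The decay $\abs x^{-4}$ is the same as for a Newtonian fluid. In the Newtonian
case the stress is a derivative and does not contribute to $A$; here it does, so
that the tail is generically present even when $\kappa=0$.

Solutions of infinite order exist. Let $N=2$ and $u_0=f(\abs x)x^\perp$. For
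$\kappa=0$ the solution is unique by monotonicity, hence it keeps this form.
Since $\Div(u\otimes u)$ is then a gradient, $u$ is a solution for every
$\kappa$. The moment $m_h$ is unchanged if $h$ is averaged over rotations, so it
vanishes. The integrability required at each degree is supplied inductively by
Theorem~\ref{t:tail}. Thus the order is infinite, and \eqref{eq:radius} applies.
We do not know whether nonzero solutions of infinite order exist when $N=3$ and
$\kappa>0$.

\subsection{Plan of the paper}
Section~\ref{s:aux} contains the weighted estimates for the velocity, the
pressure and the energy. The essential point there is that the constants grow
only polynomially with the exponent of the weight. Theorem~\ref{t:tail} is
proved in Section~\ref{s:tail}, Theorem~\ref{t:fsp} in Section~\ref{s:fsp}, and
Theorem~\ref{t:inst} in Section~\ref{s:inst}.

\section{Weighted inequalities}\label{s:aux}

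We use the notation
\[
\varrho(x)=\max\{1,\abs x\}\,,\qquad\Omega=\{\abs x>1\}\,,
\]
and, for $q\in\{p,3\}$,
\begin{equation}\label{eq:theta}
\theta_q=\frac{Np}\beta\Big(\frac12-\frac1q\Big)\in(0,1)\,,\qquad
\lambda_q=\frac{\theta_q}p+\frac{1-\theta_q}2=\frac1q+\frac{\theta_q}N<\frac12\,.
\end{equation}
Setting $\mu=1+\varepsilon$, one computes
\begin{equation}\label{eq:expo}
\frac1{p'}+\lambda_p=\mu\,,\quad 3\lambda_3=1+\frac p{2\beta}>\mu\,,\quad
\frac1{p'}+\frac{\theta_p}p=1-\frac1\beta\,,\quad
\frac{3\theta_3}p=\frac N{2\beta}\,.
\end{equation}

\subsection{An embedding}

\begin{lemma}\label{l:emb}
For $q\in\{p,3\}$, $b\ge0$ and any vector field $v\in W^{1,p}_{\mathrm{loc}}(\RN)$,
\begin{equation}\label{eq:emb}
\norm{\varrho^{\lambda_qb}v}_q\le
\gamma\norm{\varrho^{b/p}Dv}_p^{\theta_q}\norm{\varrho^{b/2}v}_2^{1-\theta_q}
+\gamma(1+b)^{N/2}\norm{\varrho^{b/2}v}_2\,.
\end{equation}
\end{lemma}

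\begin{proof}
On the unit cube, Korn's inequality reads
$\norm{\nabla v}_{L^p}\le\gamma(\norm{Dv}_{L^p}+\norm v_{L^2})$. We combine it
with the Gagliardo--Nirenberg inequality and rescale to a cube $I$ of side
$1/(1+b)$. This gives
\[
\norm v_{L^q(I)}\le\gamma\norm{Dv}_{L^p(I)}^{\theta_q}\norm v_{L^2(I)}^{1-\theta_q}
+\gamma(1+b)^{N/2}\norm v_{L^2(I)}\,.
\]
On such a cube $\sup\varrho^b\le e^{\sqrt N}\inf\varrho^b$. By \eqref{eq:theta},
then, \eqref{eq:emb} holds with all the norms taken over $I$. Raise it to the
power $q$ and sum over a tiling of $\RN$. The sums on the right are handled by
$\sum X_I^\xi Y_I^\zeta\le(\sum X_I)^\xi(\sum Y_I)^\zeta$, valid for
$\xi+\zeta\ge1$. This applies because $q\lambda_q\ge1$ and $q/2\ge1$.
\end{proof}

\subsection{Estimates for the pressure}
For $1<q<\infty$ the operator $\PP$ is bounded for the norm
$\norm{\abs x^s\,\cdot\,}_q$ when $-N/q<s<N/q'$, locally uniformly in $s$
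\cite{Stein}. Larger powers are reached by removing a Taylor polynomial from the
kernel. This device is classical in the theory of weighted spaces \cite{McO} and
of Carleman estimates \cite{Saw,JK}. We give the proof, since we need to know how
the constant depends on the power.

\begin{lemma}\label{l:cz}
Let $1<q<\infty$, let $n\ge2$ be an integer, and $s=N/q'+n-3/2$. If
$\varrho^sG\in L^q(\RN)$, then
\begin{equation}\label{eq:cz}
\Big\|\abs x^s\Big(\PP G-\sum_{i=2}^n\PP_iG\Big)\Big\|_q
\le\gamma(N,q)\,n^{N+3}\norm{\abs x^sG}_q\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $K=\nabla^2\Gamma$ and $K_i=\nabla^2_yZ_i$, so that
$K(x-y)=\sum_{i\ge2}K_i(x,y)$ for $\abs y<\abs x$. The entries of $K$ are
quadratic polynomials divided by $\abs x^{N+2}$. If $x$, $y$ are unit vectors
with $x\cdot y=\cos\phi$, then
\[
(x-\zeta y)\cdot(x-\zeta y)
=(1-\zeta e^{\mathrm i\phi})(1-\zeta e^{-\mathrm i\phi})\,.
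\]
So $K(x-\zeta y)$ extends holomorphically to $\abs\zeta<1$, where it is bounded
by $\gamma(1-\abs\zeta)^{-N-2}$. Cauchy's estimate on the circle
$\abs\zeta=1-1/i$ and homogeneity give
\begin{equation}\label{eq:Ki}
\abs{K_i(x,y)}\le\gamma\,i^{N+2}\abs y^{i-2}\abs x^{2-N-i}\,,\qquad
x\ne0\,,\ y\in\RN\,.
\end{equation}

Let $\hat G=\abs x^sG$. The function on the left of \eqref{eq:cz} equals
$\PP\hat G+\int\Lambda(x,y):\hat G(y)\di y$, where
\[
\Lambda(x,y)=r^{-s}\Big(K(x-y)-\sum_{i=2}^nK_i(x,y)\Big)-K(x-y)\,,
\qquad r=\frac{\abs y}{\abs x}\,.
\]
Since $\PP$ is bounded on $L^q$, only $\Lambda$ has to be estimated. It is
homogeneous of degree $-N$, so let $\abs x=1$. If $r\le1-1/n$, we sum
\eqref{eq:Ki} over $i>n$ and use $\abs{x-y}\ge1/n$, to find
\[
\abs\Lambda\le\gamma n^{N+3}(r^{n-1-s}+1)=\gamma n^{N+3}(r^{\frac12-\frac N{q'}}+1)\,.
\]
If $\abs{r-1}\le1/n$, then $r^{-s}+r^n\le\gamma$ and
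$\abs{r^{-s}-1}\le\gamma n\abs{x-y}$. Hence
\[
\abs\Lambda\le\gamma n\abs{x-y}^{1-N}+\gamma n^{N+3}\,.
\]
If $r\ge1+1/n$, then $\abs{x-y}\ge r/(n+1)$, and
\[
\abs\Lambda\le\gamma n^{N+3}(r^{-N}+r^{n-2-s})
=\gamma n^{N+3}(r^{-N}+r^{-\frac12-\frac N{q'}})\,.
\]
Thus $\abs\Lambda\le\gamma n^{N+3}\Lambda_0$, where $\Lambda_0$ is homogeneous of
degree $-N$ and is given for $\abs x=1$ by
\[
\Lambda_0=\big(r^{\frac12-\frac N{q'}}+\abs{x-y}^{1-N}\big)\chi_{\{r\le2\}}
+\big(r^{-N}+r^{-\frac12-\frac N{q'}}\big)\chi_{\{r\ge1\}}\,.
\]
This kernel is rotation invariant and independent of $n$. For $\abs x=1$ the
integral $C=\int\Lambda_0(x,y)\abs y^{-N/q}\di y$ is finite. By homogeneity and
rotation invariance,
\[
\int\Lambda_0(x,y)\abs y^{-\frac Nq}\di y=C\abs x^{-\frac Nq}\,,\qquad
\int\Lambda_0(x,y)\abs x^{-\frac N{q'}}\di x=C\abs y^{-\frac N{q'}}\,.
\]
Schur's test shows that $\Lambda_0$ defines a bounded operator on $L^q$.
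\end{proof}

\begin{corollary}\label{c:cz}
Let $1<q<\infty$, $s\ge0$ and $\varrho^sG\in L^q(\RN)$. Let $n=n(s,q)$ be the
largest integer $n\ge2$ such that $N/q'+n-3/2\le s$, or $n=1$ if there is none.
Then, with $\gamma=\gamma(N,q)$,
\begin{gather}
\label{eq:rem}
\Big\|\abs x^{s-1}\Big(\PP G-\sum_{i=2}^n\PP_iG\Big)\Big\|_{L^q(\Omega)}
\le\gamma(1+s)^{N+3}\norm{\varrho^sG}_q\,,\\
\label{eq:pole}
\norm{\abs x^{i-2}G}_1\le\gamma\norm{\varrho^sG}_q\,,\qquad
\abs{\PP_iG(x)}\le\gamma\,i^{N+2}\abs x^{2-N-i}\norm{\varrho^sG}_q\,,
\end{gather}
for $2\le i\le n$.
\end{corollary}

\begin{proof}
If $n\ge2$, apply Lemma~\ref{l:cz} with the power $N/q'+n-3/2\in(s-1,s]$. If
$n=1$, then $s<N/q'+1/2$, and we apply the result of \cite{Stein} with the power
$(s-1)_+$. This proves \eqref{eq:rem}. The bounds \eqref{eq:pole} follow from
H\"older's inequality and \eqref{eq:Ki}, as $i-2-s\le-N/q'-1/2$.
\end{proof}

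\subsection{Energy estimates}\label{s:energy}
For $b\ge0$ and $L\ge L(T)$ define
\[
\EE(b,L)=\sup_{0\le t\le T}\Big\{\int\varrho\Big(\frac xL\Big)^b\abs{u(t)}^2\di x
+2\int_0^t\!\!\int\varrho\Big(\frac xL\Big)^b\abs{Du}^p\di x\di\tau\Big\}\,.
\]
By \eqref{eq:lei}, $\EE(0,L)=M^2$. The field
$M^{-1}L^{N/2}u(Lx,L^\beta M^{2-p}t)$ is a solution of the same order, with new
values of $\kappa$ and $T$, and the new value of $\ell(T)$ is the old one divided
by $L$. We may therefore work with \emph{normalized} solutions, for which
\begin{equation}\label{eq:norm}
M=L=1\,,\qquad\supp u_0\subset\overline{B_1}\,,\qquad
\ell(T)=T^{\frac1\beta}+\kappa T^{1-\frac N{2\beta}}\le1\,.
\end{equation}

Let $u$ be normalized, and assume that $\EE(b,1)\le H$. In this Subsection
$\gamma$ may depend on $H$ too. Set
\[
d_b(t)=\int\varrho^b\abs{Du(t)}^p\di x\,,\qquad w=1+d_b\,,\qquad
W=w^{1-\frac1\beta}+\kappa w^{\frac N{2\beta}}\,.
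\]
Since $\int_0^Tw\di t\le1+H$, H\"older's inequality gives
\begin{equation}\label{eq:W}
\int_0^TW\di t\le\gamma\ell(T)\,;\qquad\text{also}\quad W\le(1+\kappa)w\,.
\end{equation}
At a fixed time, for a vector field $v$ on $\Omega$, let
\[
\NN(v)=\norm{\abs x^{b/2}v}_{L^2(\Omega)}
+\sum_{q\in\{p,3\}}w^{-\theta_q/p}\norm{\abs x^{\lambda_qb}v}_{L^q(\Omega)}\,.
\]
By Lemma~\ref{l:emb},
\begin{equation}\label{eq:Nu}
\norm{\varrho^{\lambda_qb}u}_q\le\gamma(1+b)^\gamma w^{\theta_q/p}\,,\qquad
\NN(u)\le\gamma(1+b)^\gamma\,.
\end{equation}
We split $F=G_1+G_2$ and attach exponents to the two parts as follows:
\[
G_1=-S\,,\ \ q_1=p'\,,\ \ s_1=\frac b{p'}\,;\qquad
G_2=\kappa u\otimes u\,,\ \ q_2=\frac32\,,\ \ s_2=2\lambda_3b\,.
\]
Thus $q_1'=p$ and $q_2'=3$. From \eqref{eq:theta}, \eqref{eq:expo} and
\eqref{eq:Nu} we get, for $j=1,2$,
\begin{equation}\label{eq:G}
w^{\theta_{q_j'}/p}\norm{\varrho^{s_j}G_j}_{q_j}\le\gamma(1+b)^\gamma W\,,\qquad
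s_j+\lambda_{q_j'}b\ge\mu b\,,\qquad s_j\ge\frac b2\,.
\end{equation}
Finally let $n_j=n(s_j,q_j)$ be as in Corollary~\ref{c:cz}.

\begin{lemma}\label{l:flux}
In the setting above, let $b\ge1$, and let the integer $i_0$ and the numbers
$a$, $\sigma$ satisfy
\begin{equation}\label{eq:cond}
2\le i_0\le\min\{n_1,n_2\}+1\,,\qquad a\le\mu b\,,\qquad
a\le\frac{b+a_{i_0}}2-\sigma\,,\qquad0<\sigma\le\frac12\,.
\end{equation}
Set $\tilde\pi=\pi-\sum_{2\le i<i_0}\PP_iF$. Then, for a.e.\ $t$ and all $v$,
\begin{equation}\label{eq:flux}
\int_\Omega\abs x^{a-1}\big(\abs{G_1}+\abs{G_2}+\abs{\tilde\pi}\big)\abs v\di x
\le\gamma\sigma^{-\frac12}b^\gamma\,W\,\NN(v)\,.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\tilde\pi=\Pi_1+\Pi_2+\sum_{j=1}^2\sum_{i=i_0}^{n_j}\PP_iG_j\,,\qquad
\Pi_j=\PP G_j-\sum_{i=2}^{n_j}\PP_iG_j\,.
\]
Since $a\le s_j+\lambda_{q_j'}b$, H\"older's inequality, \eqref{eq:rem} and
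\eqref{eq:G} give
\begin{align*}
\int_\Omega\abs x^{a-1}(\abs{G_j}+\abs{\Pi_j})\abs v\di x
&\le\gamma b^\gamma\norm{\varrho^{s_j}G_j}_{q_j}
\norm{\abs x^{\lambda_{q_j'}b}v}_{L^{q_j'}(\Omega)}\\
&\le\gamma b^\gamma W\NN(v)\,.
\end{align*}
The multipoles are paired instead with the $L^2$ norm of $v$. For
$i_0\le i\le n_j$, by \eqref{eq:pole}, \eqref{eq:G} and \eqref{eq:cond},
\[
\abs x^{a-1-\frac b2}\abs{\PP_iG_j(x)}\le\gamma b^\gamma W\abs x^{-\frac N2-\sigma}\,,
\qquad x\in\Omega\,.
\]
Each of them thus contributes at most $\gamma\sigma^{-1/2}b^\gamma W\NN(v)$, and
their number does not exceed $\gamma b$.
\end{proof}

The next Lemma allows us to increase the exponent of the weight.

\begin{lemma}\label{l:step}
Let $L\ge L(T)$ and $\EE(b,L)\le HM^2$. Then
\begin{equation}\label{eq:step}
\EE(a,L)\le M^2\Big(1+\gamma a^\gamma\frac{\ell(T)}L\Big)
\end{equation}
in each of the following cases:
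\begin{enumerate}
\item[(i)] $b=0$ and $a=1$;
\item[(ii)] $b\ge1$, $a=\mu b$, and the order of $u$ is infinite;
\item[(iii)] $1\le b\le a\le\mu b$, $a<(b+a_k)/2$, and the order of $u$ is at
least $k$.
\end{enumerate}
Here $\gamma=\gamma(N,p,H)$, except in case \textup{(iii)}, where it depends also
on $a$, $b$, $k$. For normalized solutions we have in addition
\begin{equation}\label{eq:stept}
\int_0^td_a\di\tau\le\gamma a^\gamma(1+\kappa)\int_0^t(1+d_b)\di\tau\,,
\qquad0<t\le T\,.
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{eq:norm}. In \eqref{eq:lei} take
$\varphi=\min\{\varrho^a,m\}-1$, which vanishes on $\supp u_0$, and let
$m\to\infty$. We obtain
\begin{equation}\label{eq:cacc}
\int(\varrho^a-1)\abs{u(t)}^2\di x+2\int_0^t(d_a-d_0)\di\tau
\le2a\int_0^t\!\!\int_\Omega\abs x^{a-1}\abs J\di x\di\tau\,.
\end{equation}
In view of \eqref{eq:W} and of $\EE(0,1)=1$, both claims follow from
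\begin{equation}\label{eq:J}
\int_\Omega\abs x^{a-1}\abs J\di x\le\gamma a^\gamma W\,.
\end{equation}
Note that $\abs J\le(\abs{G_1}+\abs{G_2}+\abs\pi)\abs u$. In case (i),
\eqref{eq:J} is a consequence of \eqref{eq:Nu}, \eqref{eq:G} and the boundedness
of $\PP$ on $L^{q_j}$.

In the other cases let $i_0=\min\{k,n_1+1,n_2+1\}$, with $k=\infty$ in case (ii).
As $i_0\le k$, we have $\PP_iF=0$ for $2\le i<i_0$, that is $\tilde\pi=\pi$. It
remains to verify the third condition in \eqref{eq:cond}. If $i_0=k$, it holds by
assumption for some $\sigma=\sigma(a,b,k)$. If $i_0=n_j+1$, the definition of
$n_j$ gives $i_0>s_j-N/q_j'+3/2>s_j-N/2+3/2$. Therefore
\[
\frac{b+a_{i_0}}2=\frac b2+\frac N2+i_0-1>\frac b2+s_j+\frac12\ge\mu b+\frac12\,,
\]
by \eqref{eq:G} and $\lambda_{q_j'}<1/2$, and we can take $\sigma=1/2$. Now
\eqref{eq:J} follows from Lemma~\ref{l:flux} with $v=u$, and from \eqref{eq:Nu}.
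\end{proof}

\section{The case of finite order}\label{s:tail}

\begin{proof}[Proof of Theorem~\ref{t:tail}]
We normalize $u$ with $L=L(T)$, and allow constants to depend on $k$. The
sequence
\[
b_1=1\,,\qquad b_{j+1}=\min\Big\{\mu b_j\,,\ \frac{2b_j+a_k}3\Big\}
\]
increases to $a_k$. We apply case (i) of Lemma~\ref{l:step} once, and case (iii)
a finite number of times. For every $0\le b<a_k$ this yields
\begin{equation}\label{eq:sub}
\EE(b,1)\le\gamma(b)\,,\qquad
\int_0^td_b\di\tau\le\gamma(b,\kappa)\int_0^t(1+d_0)\di\tau\,.
\end{equation}

Set $a=a_k+\varepsilon$. Since $a<\mu a_k$ and $a<a_k+1$, we can fix
$b\in(a_k-1,a_k)$ such that
\begin{equation}\label{eq:ab}
a\le\mu b\,,\qquad a<\frac{b+a_{k+1}}2=\frac b2+\frac N2+k\,.
\end{equation}
We use the notation of Subsection~\ref{s:energy} with this $b$. By \eqref{eq:G},
$s_j\ge b/2>N/q_j'+k-3/2$, so that $n_j\ge k$. It follows from \eqref{eq:pole},
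\eqref{eq:G} and \eqref{eq:W} that $\abs x^{k-2}F\in L^1(Q_T)$, and that
$\pi_k:=\PP_kF$ satisfies $\abs{\pi_k}\le\gamma W\abs x^{2-N-k}$. As $\pi_k$ is
harmonic in $x\ne0$,
\begin{equation}\label{eq:Vb}
\abs V+\abs x\abs{\nabla V}\le\gamma\abs x^{1-N-k}\,.
\end{equation}
Since $b<a_k$, this implies $\NN(V)\le\gamma$.

Next we estimate the energy of $u-V$ outside of a ball. For $R\ge1$ let
$0\le\varphi\le1$ be smooth, with $\varphi=0$ in $B_R$, $\varphi=1$ outside of
$B_{2R}$, and $\abs{\nabla\varphi}\le2/R$. The field $V$ is a finite linear
combination of fixed homogeneous fields, with absolutely continuous coefficients
which vanish at $t=0$. Moreover $V_t=-\nabla\pi_k$, and $\Div V=0$ for $x\ne0$.
We may thus combine \eqref{eq:weak} with the product rule in time. On integrating
by parts the terms containing $\nabla\pi_k$ we get
\begin{align*}
\int u(t)\cdot V(t)\varphi\di x&=\int_0^t\!\!\int
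\big\{(\pi_ku+\pi V)\cdot\nabla\varphi+F:\nabla(V\varphi)\big\}\di x\di\tau\,,\\
\frac12\int\abs{V(t)}^2\varphi\di x&=\int_0^t\!\!\int\pi_kV\cdot\nabla\varphi\di x\di\tau\,.
\end{align*}
Together with \eqref{eq:lei}, these identities give
\begin{equation}\label{eq:rel}
\frac12\int\abs{u(t)-V(t)}^2\varphi\di x\le I_1+I_2\,,
\end{equation}
where
\begin{align*}
I_1&=\int_0^t\!\!\int\Big\{\frac\kappa2\abs u^2u-Su+(\pi-\pi_k)(u-V)\Big\}
\cdot\nabla\varphi\di x\di\tau\,,\\
I_2&=-\int_0^t\!\!\int F:\nabla(V\varphi)\di x\di\tau\,.
\end{align*}
By \eqref{eq:ab} and $n_j\ge k$, Lemma~\ref{l:flux} applies with $i_0=k+1$, and
in this case $\tilde\pi=\pi-\pi_k$. We use it with $v=u$ and with $v=V$. Since
$\abs{\nabla\varphi}\le2R^{-a}\abs x^{a-1}\chi_\Omega$, we find
$\abs{I_1}\le\gamma R^{-a}$. By \eqref{eq:Vb}, H\"older's inequality,
\eqref{eq:G} and \eqref{eq:ab},
\[
\abs{I_2}\le\gamma\sum_{j=1}^2R^{-s_j-N-k+N/q_j'}
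\int_0^T\norm{\varrho^{s_j}G_j}_{q_j}\di\tau
\le\gamma R^{-\frac b2-\frac N2-k}\le\gamma R^{-a}\,.
\]
Substitution in \eqref{eq:rel} proves \eqref{eq:tail}.

By homogeneity, $R^{a_k}\int_{\abs x>R}\abs{V(t)}^2\di x$ does not depend on $R$.
By \eqref{eq:tail} it equals the limit $c(t)$ in \eqref{eq:c}. It is continuous
in $t$, and bounded thanks to \eqref{eq:Vb}. It vanishes exactly when
$\PP_k(\int_0^tF\di\tau)\equiv0$, that is, when $\int_0^tm_h\di\tau=0$ for all
$h\in\HH_k$. If this happens for all $t$, the order of $u$ is at least $k+1$.
\end{proof}

\section{Finite speed of propagation}\label{s:fsp}

In order to deal with the vorticity, we first show that the viscous force of a
multipole flow is never a gradient. For $p=2$ that force is zero.

\begin{lemma}\label{l:pot}
Let $k\ge2$, $0\ne h\in\HH_k$, and $g=h\abs x^{2-N-2k}$. Then
$\curl\Div(\abs{\nabla^2g}^{p-2}\nabla^2g)$ is not identically zero in
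$\RN\setminus\{0\}$.
\end{lemma}

\begin{proof}
Assume the contrary. Write $n=N+k-2$, $\alpha=p-2>0$,
$\nu=\abs{\nabla^2g}^\alpha$, and $[f_1,f_2]=\nabla f_1\cdot\nabla f_2$. The
function $g$ is harmonic and homogeneous of degree $-n$. On the cone where
$\nu>0$, the field $X=\Div(\nu\nabla^2g)=\nabla^2g\,\nabla\nu$ is smooth, curl
free, and homogeneous of degree $-(\alpha+1)(n+2)-1$. Hence
$\nabla(x\cdot X)=-(\alpha+1)(n+2)X$. On the other hand
$x\cdot X=-(n+1)[g,\nu]$. Taking the scalar product with $\nabla g$ we arrive at
\begin{equation}\label{eq:bracket}
(\alpha+1)(n+2)\big[[g,g],\nu\big]=2(n+1)\big[g,[g,\nu]\big]\,.
\end{equation}

Let first $N=2$. Then $g$ is the real part of a multiple of
$(x_1+\mathrm ix_2)^{-k}$, so that $[g,g]$, $\nu$ and the left side of
\eqref{eq:bracket} are radial. But
$[g,\nu]=\alpha k(k+2)g\nu\abs x^{-2}$, and so
\[
\big[g,[g,\nu]\big]=\alpha k(k+2)\frac{\nu}{\abs x^2}
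\Big([g,g]+k\big(\alpha(k+2)+2\big)\frac{g^2}{\abs x^2}\Big)\,,
\]
which is not radial.

Let now $N\ge3$, so that $n>k$. We compare the two sides of \eqref{eq:bracket}
modulo the irreducible polynomial $\abs x^2$. Let $\RR$ be the ring of rational
functions whose denominator is not divisible by $\abs x^2$. It is closed under
differentiation. For a number $c$, denote by $\langle c\rangle$ any element of
$c+\abs x^2\RR$ which is homogeneous of degree $0$. If $c\ne0$, such an element
is invertible in $\RR$; in particular it is not the zero function.

We work on an open cone in which the finitely many nonzero analytic functions met
below do not vanish. Say that $f$ is of \emph{type} $(e,d)$ if it is homogeneous
of degree $e$ and
\[
\frac{\nabla f}f=Y+(e-d)\frac x{\abs x^2}\,,\qquad Y\in\RR^N\,.
\]
By Euler's identity $x\cdot Y=d$. Types add under multiplication of functions,
and the type of $f^\xi$ is $\xi$ times that of $f$. The type of $\abs x^2$ is
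$(2,0)$, and that of $\langle c\rangle$, $c\ne0$, is $(0,0)$. For functions of
types $(e_i,d_i)$ and $(e,d)$, direct differentiation gives
\begin{equation}\label{eq:rules}
[f_1,f_2]=\frac{f_1f_2}{\abs x^2}\langle e_1e_2-d_1d_2\rangle\,,\qquad
\Delta f=\frac f{\abs x^2}\langle(e-d)(e+d+N-2)\rangle\,.
\end{equation}
A nonzero harmonic polynomial is not divisible by $\abs x^2$. Thus
$\nabla h/h\in\RR^N$, and $g$ is of type $(-n,k)$. By \eqref{eq:rules},
$[g,g]=g^2\abs x^{-2}\langle n^2-k^2\rangle$ is of type $(-2n-2,2k)$, and
\[
\abs{\nabla^2g}^2=\frac12\Delta[g,g]=\frac{[g,g]}{\abs x^2}\langle N(n+k+1)\rangle\,.
\]
It follows that $\nu$ is of type $\alpha(-n-2,k)$. In turn,
$[g,\nu]=g\nu\abs x^{-2}\langle\alpha(n(n+2)-k^2)\rangle$ is of type
$(\alpha+1)(-n-2,k)$. One more use of \eqref{eq:rules} yields
\begin{align*}
\big[[g,g],\nu\big]&=\frac{g^2\nu}{\abs x^4}
\big\langle2\alpha(n^2-k^2)\big((n+1)(n+2)-k^2\big)\big\rangle\,,\\
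\big[g,[g,\nu]\big]&=\frac{g^2\nu}{\abs x^4}
\big\langle\alpha(\alpha+1)\big(n(n+2)-k^2\big)^2\big\rangle\,.
\end{align*}
Therefore \eqref{eq:bracket} forces the number
\[
(n+2)(n^2-k^2)\big((n+1)(n+2)-k^2\big)-(n+1)\big(n(n+2)-k^2\big)^2
\]
to be zero. However, it equals $k^2(k^2-(n+2)^2)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fsp}]
Clearly (a) implies (b) and (c). If the order is finite, Theorem~\ref{t:tail}
gives $c(t)>0$ on an open set of times, which excludes (c). So (c) implies (d).

\emph{Proof that \textup{(d)} implies \textup{(a)} and \eqref{eq:radius}.}
As in the energy proofs for scalar equations (see e.g.\ \cite{AT}), we iterate
the energy inequality along a convergent sequence of radii. The pressure
prevents us from using cutoff functions. We use instead power weights whose
exponents grow geometrically, in the manner of Moser's iteration \cite{Moser}.

The order is infinite in every $Q_t$, $t\le T$, so it is enough to consider
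$t=T$. Let $\gamma_1\ge1$ be the constant in \eqref{eq:step} for cases (i) and
(ii), with $H=2$. Put $L_0=L(T)$, $\delta=\ell(T)/L_0\le1$, $b_0=0$, and
\[
b_j=\mu^{j-1}\,,\qquad
L_j=L_{j-1}\big(1+\gamma_1b_j^{\gamma_1}\delta\big)^{1/b_j}\,,\qquad j\ge1\,.
\]
We claim that
\begin{equation}\label{eq:ind}
\EE(b_j,L_j)\le2M^2\,,\qquad j\ge0\,.
\end{equation}
This is true for $j=0$. If it is true for $j-1$, then Lemma~\ref{l:step} and
$L_{j-1}\ge L_0$ give $\EE(b_j,L_{j-1})\le M^2(L_j/L_{j-1})^{b_j}$. The
elementary inequality
\[
\varrho\Big(\frac x{L_j}\Big)^{b_j}\le
1+\Big(\frac{L_{j-1}}{L_j}\Big)^{b_j}\varrho\Big(\frac x{L_{j-1}}\Big)^{b_j}
\]
then proves \eqref{eq:ind} for $j$.

Let $\eta=1/(2\gamma_1)$. Since $\log(1+z)\le z^\eta/\eta$ for $z\ge0$, and
$\mu>1$, the radii $L_j$ increase to a limit $L_\infty$ with
\[
\log\frac{L_\infty}{L_0}\le\gamma\delta^\eta\sum_{j\ge1}b_j^{-1/2}\le\gamma\delta^\eta\,.
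\]
For $R>L_\infty$ we infer from \eqref{eq:ind} that
\[
\int_{\abs x>R}\abs{u(T)}^2\di x\le2M^2\Big(\frac{L_\infty}R\Big)^{b_j}\to0\,,
\qquad j\to\infty\,.
\]
Finally $L_\infty\le L_0(1+\gamma\delta^\eta)\le R(T)$, as one checks separately
for $L_0=R_0$ and for $L_0=\ell(T)$.

\emph{Proof that \textup{(b)} implies \textup{(d)}.}
For integer $R\ge1$ let $\mathcal T_R$ be the set of times at which
$\curl u(t)=0$ in $\{\abs x>R\}$. These sets are closed, and by (b) their union
has full measure. Let $\Psi$ be a smooth skew symmetric matrix field with compact
support in $\{\abs x>R\}$, and take $\psi=\Div\Psi$ in \eqref{eq:weak}. Then
$\Div\psi=0$. The absolutely continuous function $\int u(t)\cdot\psi\di x$
vanishes on $\mathcal T_R$, so its derivative $\int F(t):\nabla\psi\di x$
vanishes a.e.\ on $\mathcal T_R$. By letting $\Psi$ vary in a countable dense
family, we see that $\curl\Div F(t)=0$ in $\{\abs x>R\}$ for a.e.\
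$t\in\mathcal T_R$. In that region $u(t)$ is solenoidal and curl free. Hence it
is harmonic, and $\Div(u\otimes u)=\nabla\abs u^2/2$. We conclude that for a.e.\
$t$
\begin{equation}\label{eq:ext}
\Delta u(t)=0\,,\qquad\curl\Div\big(\abs{Du(t)}^{p-2}Du(t)\big)=0\,,
\qquad\text{for large }\abs x\,.
\end{equation}

Suppose that the order $k$ is finite. By Theorem~\ref{t:tail} we can choose $t$
such that \eqref{eq:ext} holds and $V(t)\not\equiv0$. Then $V(t)=\nabla g$, with
$g$ as in Lemma~\ref{l:pot}. By \eqref{eq:tail}, the fields
$\xi^{N+k-1}u(\xi x,t)$ converge to $\nabla g$ in
$L^2_{\mathrm{loc}}(\RN\setminus\{0\})$ as $\xi\to\infty$. Being harmonic, they
converge locally uniformly together with their derivatives. The second equation
in \eqref{eq:ext} is invariant under this rescaling, so it holds for $\nabla g$
in $\RN\setminus\{0\}$. This contradicts Lemma~\ref{l:pot}.
\end{proof}

\section{Instantaneous blow up of the support}\label{s:inst}

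\begin{proof}[Proof of Theorem~\ref{t:inst}]
We may assume \eqref{eq:norm}. Here $C$ denotes constants which may depend on
the data, but not on $t$ or $R$. Let $S_0$ and $F_0$ be the stress and the
momentum flux of $u_0$. They are of class $C_0^1$, because $p>2$.

Set $z=u-u_0$. We combine \eqref{eq:lei} for $\varphi=1$ with \eqref{eq:weak} for
$\psi=u_0$, and recall that $\int u_0\otimes u_0:\nabla u_0\di x=0$. The result
is
\begin{multline*}
\frac12\norm{z(t)}_2^2+\int_0^t\!\!\int(S-S_0):Dz\di x\di\tau\\
\le\int_0^t\!\!\int\big\{z\cdot\Div S_0
-\kappa(u\otimes u-u_0\otimes u_0):\nabla u_0\big\}\di x\di\tau
\le C\int_0^t\norm z_2\di\tau\,.
\end{multline*}
Since $(S-S_0):Dz\ge\gamma^{-1}\abs{Dz}^p$, we obtain
\begin{equation}\label{eq:z}
\norm{z(t)}_2\le Ct\,,\qquad\int_0^t\norm{Dz}_p^p\di\tau\le Ct^2\,.
\end{equation}
As $\abs{S-S_0}\le C(\abs{Dz}+\abs{Dz}^{p-1})$, it follows that
$t^{-1}\int_0^t\norm{F-F_0}_{L^1(B_R)}\di\tau\to0$ as $t\to0$, for each $R$.

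To control large values of $\abs x$, note that $\int_0^td_0\di\tau\le Ct$ by
\eqref{eq:z}. We use \eqref{eq:sub} with $k=2$ and $b=N+1$, and then
\eqref{eq:W}, to get $\int_0^tW\di\tau\le Ct$. For this $b$ we have
$s_j\ge N/q_j'+1/2$. So H\"older's inequality and \eqref{eq:G} give
\[
\frac1t\int_0^t\!\!\int_{\abs x>R}\abs F\di x\di\tau\le CR^{-\frac12}\,,\qquad R\ge1\,.
\]
We have thus shown that
\begin{equation}\label{eq:mean}
\frac1t\int_0^t\norm{F(\tau)-F_0}_1\di\tau\to0\,,\qquad t\to0\,.
\end{equation}

Now $\PP_2F=\nabla^2\Gamma:\int F\di y$, and $\nabla^2\Gamma$ is traceless.
Hence \eqref{eq:inst} holds, $A_t$ being the traceless part of
$t^{-1}\int_0^t\!\int F\di x\di\tau$. For a symmetric traceless matrix $A$, the
function $\nabla^2\Gamma:A$ is a positive multiple of $\abs x^{-N-2}\,x\cdot Ax$.
Therefore $c(t)>0$ for all small $t>0$. For such $t$ the support of $u(t)$ is
unbounded, and the order of $u$ is $2$.

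Let $B$ be as in the statement, and $\psi\in C_0^\infty(B)$. By \eqref{eq:weak}
and duality,
\[
\int u(t)\cdot\psi\di x=\int_0^t\!\!\int
F:\big(\nabla\psi+\nabla^2(\Gamma*\Div\psi)\big)\di x\di\tau\,.
\]
The field in parentheses is bounded. Since $F_0=0$ in $B$, \eqref{eq:mean} shows
that $u(t)/t\to-\nabla\PP F_0$ in the sense of distributions in $B$. The function
$\PP F_0$ is harmonic outside of $\supp u_0$, and equals
$\nabla^2\Gamma:A(u_0)+O(\abs x^{-N-1})$ at infinity. It is thus not constant in
the unbounded component of $\RN\setminus\supp u_0$, and by analyticity it is not
constant in $B$. This proves \eqref{eq:local}.

The map $A$ is continuous in the $C^1$ norm, so only density is left to prove.
Let $A(u_0)=0$, and choose a cutoff function $\chi\ge0$, $\chi\not\equiv0$, with
support in $B_{R_0}\setminus\supp u_0$. Choose also a smooth $1$-periodic
function $f$ such that $\omega:=\int_0^1\abs{f''}^{p-2}f''\di s\ne0$. For
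instance, $f''$ may be a mollification of the function equal to $2$ on $(0,1/3)$
and to $-1$ on $(1/3,1)$; here we use $p\ne2$. Define the solenoidal fields
\[
v_m=(\partial_2\phi_m,-\partial_1\phi_m,0,\dots,0)\,,\qquad
\phi_m(x)=m^{-2}\chi(x)f(mx_2)\,.
\]
Then $Dv_m=\chi f''(mx_2)E+O(1/m)$, where $E=(e_1\otimes e_2+e_2\otimes e_1)/2$.
Consequently
\[
\int\abs{Dv_m}^{p-2}Dv_m\di x\to\omega\abs E^{p-2}E\int\chi^{p-1}\di x\ne0\,,
\qquad m\to\infty\,.
\]
Fix $v=v_m$ with $m$ so large that the integral on the left, which is a traceless
matrix, is not zero. The supports of $u_0$ and $v$ are disjoint, so that for
$\xi>0$
\[
A(u_0+\xi v)-A(u_0-\xi v)=-2\xi^{p-1}\int\abs{Dv}^{p-2}Dv\di x\ne0\,.
\]
For every $\xi>0$, then, $A$ is nonzero at one at least of the two fields
$u_0\pm\xi v$, and these converge to $u_0$ as $\xi\to0$.
\end{proof}

\end{document}
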